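\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\Ae{\mathcal A}
\def\Be{\mathcal B}
\def\Ce{\mathcal C}
\def\De{\mathcal D}
\def\He{\mathcal H}
\def\Ke{\mathcal K}
\def\Le{\mathcal L}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Pe{\mathcal P}
\def\Qe{\mathcal Q}
\def\Ri{\mathcal R}
\def\We{\mathcal W}
\def\Xe{\mathcal X}
\def\Ye{\mathcal Y}
\def\Ze{\mathcal Z}
\def\Tr{{\rm Tr}\,}
\def\id{{\rm id}}
\def\Ad{{\rm Ad}\,}
\def\qed{{\hfill $\square$}}

\title{Strongly additive states and Markov triplets on the CAR algebra: arbitrary states and arbitrary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe all states on the CAR algebra that saturate strong subadditivity of entropy, and all Markov triplets. The states need not be even or faithful, and the regions may be infinite. If the middle region is finite, the saturating states are exactly those that become orthogonal sums of product states after a change of its parity operator. For an infinite middle region, the product structure holds on a subalgebra with expectation and can fail on the whole algebra. We also find the optimal order of a dimension-free remainder term given by odd correlations.
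\end{abstract}

\section{Introduction}

The strong subadditivity of entropy, due to Lieb and Ruskai \cite{liebruskai}, says that every state $\varphi$ of a finite tripartite quantum system satisfies
\begin{equation*}\tag{SSA}
I_\varphi(A:C|B):=S(\varphi_{AB})+S(\varphi_{BC})-S(\varphi_B)-S(\varphi)\ge 0 .
\end{equation*}
If equality holds, $\varphi$ is called strongly additive. For tensor products, Hayden, Jozsa, Petz and Winter \cite{hjpw} showed that this happens precisely when the density of $\varphi$ is an orthogonal sum of products,
\begin{equation}\label{eq:hjpw}
\rho=\bigoplus_j p_j\,\rho_{AL_j}\otimes\rho_{R_jC},\qquad \He_B=\bigoplus_j\He_{L_j}\otimes\He_{R_j}.
\end{equation}
Faithful states of finite entropy on infinite dimensional Hilbert spaces were treated in \cite{japetz}; see \cite[Appendix A]{hzh} for an extension to nonfaithful states.

On the CAR algebra, (SSA) remains true \cite{armo,moriya}, but the subsystems commute only in the graded sense, and strong additivity has to be distinguished from the Markov property of Accardi \cite{accardi}. Markov states on fermion chains were analyzed in \cite{afimu,fidaleo}, and an equality condition for noneven states appears in \cite{belpit}. Moriya \cite{moriya} proved that the two properties agree for faithful even states. He also showed that for $B=\emptyset$ equality forces one of the two marginals to be even, and suggested that a similar restriction might hold in general.

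The work closest to ours is that of Jen\v cov\'a \cite{jencova}, which concerns faithful states and finite regions. There, strong additivity is shown to be equivalent to a factorization $\rho=xy$ with positive $x\in\Ae_{AB}$, $y\in\Ae_{BC}$, and the Markov property to such a factorization with $y$ even. An analogue of (\ref{eq:hjpw}) is obtained if the state is also even.

Our purpose is to remove all three hypotheses: evenness, faithfulness and finiteness. Suppose first that $B$ is finite or, more generally, that $\varphi_B$ has a density on the Fock space. We prove that $\varphi$ is strongly additive if and only if it is an orthogonal sum of graded product states \emph{with respect to some parity operator on $B$} (Theorem \ref{thm:blocks}). This operator cannot always be the physical one. In each summand one factor is even for the new parity, which gives a precise form to Moriya's suggestion. The Markov triplets are the sums in which the physical parity is used and all right factors are even.

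For an arbitrary state and arbitrary regions, we obtain a product structure on a subalgebra with a conditional expectation (Theorem \ref{thm:general}). We show that the passage to a subalgebra cannot be avoided, even for faithful even states (Theorem \ref{thm:nosplit}). Finally, the structure theorem implies that $m=|\varphi(ac)|$ vanishes for odd self-adjoint contractions $a\in\Ae_A$, $c\in\Ae_C$. We strengthen this to a lower bound on $I_\varphi(A:C|B)$ of order $m^2/\log(1/m)$, valid for all states, and prove that this order is optimal (Theorem \ref{thm:remainder}).

Section 2 collects the facts on sufficiency and on the CAR algebra that we need. Section 3 contains the main tool, Theorem \ref{thm:square}, and reduces the Markov property to strong additivity. The structure theorems are proved in Section 4, and correlations between $A$ and $C$ are studied in Section 5.

\section{Preliminaries}

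A \emph{symmetry} is a self-adjoint unitary and a \emph{channel} is a unital completely positive map. The Pauli matrices are denoted by $\mathsf X,\mathsf Y,\mathsf Z$.

\subsection{Sufficient subalgebras}

We use the following properties of the relative entropy $S(\varphi,\psi)$, see \cite{ohyapetz}. It is jointly convex and does not increase under channels. It is at most $\log\lambda$ if $\varphi\le\lambda\psi$. It is the limit of the relative entropies of the restrictions to any increasing net of subalgebras with norm dense union, or $\sigma$-weakly dense union if the states are normal.

Let $\Me$ be a von Neumann algebra in standard form, with conjugation $J$. For a normal positive functional $\psi$, let $\xi_\psi$ be its vector in the natural cone and put
\[
(x,z)_\psi=\<Jx\xi_\psi,z\xi_\psi\>,\qquad x,z\in\Me .
\]
This form is bilinear and symmetric, and $(1,z)_\psi=\psi(z)$. For a density matrix $\rho$ it equals $\Tr\rho^{1/2}x\rho^{1/2}z$. Let $\psi$ be a normal state whose restriction $\psi_1$ to a von Neumann subalgebra $\Me_1$ is faithful. The generalized conditional expectation \cite{acccec,petz} is the normal channel $E_\psi:\Me\to\Me_1$ determined by
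\[
(E_\psi(z),x)_{\psi_1}=(z,x)_\psi,\qquad z\in\Me,\ x\in\Me_1 .
\]
It preserves $\psi$.

\begin{thm}\label{thm:petz} {\rm\cite{petz,japetz,hiai}} Let $\varphi$ be a normal state with $S(\varphi|_{\Me_1},\psi_1)<\infty$. Then $S(\varphi,\psi)=S(\varphi|_{\Me_1},\psi_1)$ if and only if $\varphi\circ E_\psi=\varphi$.
\end{thm}

If $\psi$ has support $p\ne1$, this is the sufficiency theorem for the channel $x\mapsto pxp$ from $\Me_1$ to $p\Me p$.

Now fix a faithful normal state $\varphi_0$, with vector $\Omega$, modular group $\sigma_t$ and form $(\cdot,\cdot)$. A subset of $\Me$ is \emph{invariant} if it is preserved by all $\sigma_t$. By \cite{takesaki}, a von Neumann subalgebra $\Xe$ is invariant exactly when there is a $\varphi_0$-preserving conditional expectation $F_\Xe$ onto it. This expectation is faithful. It is implemented by the projection onto $\overline{\Xe\Omega}$, which commutes with $J$, so $F_\Xe$ is symmetric for $(\cdot,\cdot)$.

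\begin{lemma}\label{lemma:rn} Let $0\le\psi\le\lambda\varphi_0$. There are unique $d_\psi,k_\psi\in\Me$ such that $\psi=(d_\psi,\cdot)$ and $\xi_\psi=k_\psi\Omega$. We have $d_\psi=k_\psi^*k_\psi$ and
\begin{equation}\label{eq:k}
(k_\psi^*xk_\psi,z)=(x,z)_\psi=(x,k_\psi^*zk_\psi).
\end{equation}
If $\Xe$ is an invariant subalgebra, then $d_{\psi\circ F_\Xe}=F_\Xe(d_\psi)$, and $d_\psi\in\Xe$ implies $k_\psi\in\Xe$.
\end{lemma}

{\it Proof.} The operator $z\Omega\mapsto z\xi_\psi$ is bounded and lies in $\Me'$, so it equals $JkJ$ for some $k\in\Me$. Since $J\xi_\psi=\xi_\psi$, we get $k\Omega=\xi_\psi$. Then
\[
(k^*xk,z)=\<Jx\xi_\psi,JkJz\Omega\>=(x,z)_\psi ,
\]
and symmetry gives (\ref{eq:k}). Taking $x=1$ yields $d_\psi$. Uniqueness holds because $\Omega$ is cyclic and separating, and the formula for $d_{\psi\circ F_\Xe}$ follows from the symmetry of $F_\Xe$.

If $d_\psi\in\Xe$, then $\psi=\psi\circ F_\Xe$. The natural cone of $\Xe$ in $\overline{\Xe\Omega}$ is contained in that of $\Me$, and its vector representing $\psi|_\Xe$ represents $\psi\circ F_\Xe$ on $\Me$. Hence $k\Omega\in\overline{\Xe\Omega}$, that is, $k=F_\Xe(k)$. \qed

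\subsection{The CAR algebra}

\subsubsection{Grading and conditional expectations}

We refer to \cite{armo} for the following facts. For $X\subseteq\mathbb Z$, let $\Ae_X$ be the $C^*$-algebra generated by the annihilation operators $a_i$, $i\in X$. Unions of sets are written by juxtaposition. The grading is given by $\Theta(a_i)=-a_i$, and $z_\pm=\frac12(z\pm\Theta(z))$. If $X\cap Y=\emptyset$, $x\in(\Ae_X)_\mu$ and $y\in(\Ae_Y)_\nu$, then
\[
xy=\epsilon(\mu,\nu)yx ,
\]
where $\epsilon(-,-)=-1$ and the other values of $\epsilon$ are $1$. The tracial state $\tau$ is preserved by conditional expectations $E_X$ onto $\Ae_X$. They commute with $\Theta$ and satisfy $E_XE_Y=E_{X\cap Y}$. For a state $\varphi$, we write $\varphi_X$ for its restriction to $\Ae_X$ and put $\bar\varphi=\frac12(\varphi+\varphi\circ\Theta)$. Densities on finite regions are taken with respect to $\tau$.

Let $X$ be finite and disjoint from $Y$. There is an even symmetry $v_X\in\Ae_X$ implementing $\Theta$ on $\Ae_X$, and $x\otimes y\mapsto x(y_++v_Xy_-)$ is an isomorphism
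\begin{equation}\label{eq:jw}
\Ae_X\otimes\Ae_Y\cong\Ae_{XY}.
\end{equation}
On $\Ae_{XY}$, the map $E_Y$ is the average over all sign changes of the Majorana operators $a_j+a_j^*$ and $i(a_j^*-a_j)$, $j\in X$. Therefore every state on $\Ae_{XY}$ satisfies
\begin{equation}\label{eq:dom}
\varphi\le4^{|X|}\,\varphi\circ E_Y .
\end{equation}

Suppose that $\psi$ is a product state for two graded commuting algebras, that is, $\psi(xy)=\psi(x)\psi(y)$. Then $\psi$ is even on at least one of them \cite{armo2}. Indeed, for odd self-adjoint $x,y$ the number $\psi(xy)$ is both real and purely imaginary.

\subsubsection{The parity operator of the middle region}\label{sec:middle}

From now on, $A,B,C\subseteq\mathbb Z$ are disjoint, $A$ and $C$ are nonempty, and $\varphi$ is any state on $\Ae=\Ae_{ABC}$. The symbols $A'$, $C'$ always denote finite nonempty subsets of $A$, $C$.

Let $\Ne\supseteq\Ae_B$ be a $C^*$-algebra. Every symmetry $s\in\Ne$ defines an embedding of $\Ae_{AC}$ into $\Ne\otimes\Ae_{AC}$ by
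\[
z\mapsto z^s=1\otimes z_++s\otimes z_- .
\]
The algebras $\Ae_A^s$, $\Ne=\Ne\otimes1$ and $\Ae_C^s$ obey the graded commutation relations for $\Theta_s=\Ad s\otimes\Theta$. If a symmetry $v\in\Ne$ implements $\Theta$ on $\Ae_B$, we identify $\Ae$ with the subalgebra generated by $\Ae_B$ and $\Ae_{AC}^v$. Then $\Theta$, $E_{AB}$ and $E_{BC}$ are the restrictions of $\Theta_v$, $\id\otimes E_A$ and $\id\otimes E_C$. Note that $v$ does not appear in the last two maps. We choose $\Ne$, $v$ and a normal state $\omega$ on $\Ne$ as follows.

\begin{enumerate}
\item[(a)] \emph{The Fock case.} Suppose that $\varphi_B$ is given by a density operator on the Fock space $\He_B$, as it always is for finite $B$. Let $\Ne=B(\He_B)$, let $v$ be the parity operator and let $\omega$ be the normal extension of $\varphi_B$. For finite $B$ we have $\Ne\otimes\Ae_{AC}=\Ae$.
\item[(b)] Otherwise we adjoin $v$, as in Araki's treatment of the XY model \cite{araki}. Let $\Ne_0=\Ae_B+\Ae_Bv$ be the crossed product of $\Ae_B$ by $\Theta$. Then $\Ne_0\otimes\Ae_{AC}=\Ae+\Ae v$, and $Q(w+w'v)=w$ is a conditional expectation onto $\Ae$ that commutes with $\id\otimes E_X$ for $X\subseteq AC$. We extend $\varphi$ as $\varphi\circ Q$. Let $\Ne$ be the weak closure of $\Ne_0$ in the GNS representation of $\varphi\circ Q|_{\Ne_0}$, with vector state $\omega$.
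\end{enumerate}

In both cases (\ref{eq:dom}) shows that $\varphi$ extends to a state on $\Ne\otimes\Ae_{AC}$, again denoted by $\varphi$, which on each $\Ne\otimes\Ae_{A'C'}$ is normal and dominated by a multiple of $\omega\otimes\tau$.

\section{Strong additivity and the Markov property}

\subsection{Equality in strong subadditivity}

As $B'$ runs over the finite subsets of $B$, the numbers $I_\varphi(A':C'|B')$ converge to
\begin{equation}\label{eq:cmi}
I_\varphi(A':C'|B):=S(\varphi_{A'BC'},\varphi_{A'BC'}\circ E_{BC'})-S(\varphi_{A'B},\varphi_{A'B}\circ E_B).
\end{equation}
Both terms are finite by (\ref{eq:dom}). We put
\[
I_\varphi(A:C|B)=\sup_{A',C'}I_\varphi(A':C'|B)
\]
and call $\varphi$ \emph{strongly additive} if this is zero. The quantity is symmetric in $A$ and $C$. It has its usual value for finite regions, since (\ref{eq:cmi}) increases with $A'$ and $C'$ by (SSA).

The two terms in (\ref{eq:cmi}) can equally be computed on $\Ne\otimes\Ae_{A'C'}$ and $\Ne\otimes\Ae_{A'}$. This follows by density and, in case (b), by monotonicity under the inclusion and under $Q$. So we need the case of equality for a commuting square of von Neumann algebras.

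\begin{thm}\label{thm:square} Let $\varphi_0$ be a faithful normal state on a von Neumann algebra, and let $\Me_1,\Me_2$ be invariant subalgebras whose expectations $E_1,E_2$ commute. Let $\varphi\le\lambda\varphi_0$ be a state with $\varphi\circ E_1E_2=\varphi_0$. Put $d=d_\varphi$ and $d_i=E_i(d)$. Then
\begin{equation}\label{eq:equal}
S(\varphi,\varphi\circ E_2)=S(\varphi|_{\Me_1},\varphi_0|_{\Me_1})
\end{equation}
if and only if
\begin{equation}\label{eq:factor}
d=d_1d_2\qquad\mbox{and}\qquad[\sigma_t(d_1),d_2]=0\quad\mbox{for all }t\in\mathbb R .
\end{equation}
\end{thm}

For finite dimensional tensor products, $d=\rho_B^{-1/2}\rho\rho_B^{-1/2}$. In that setting, this operator and its marginals were used to characterize Markov chains in \cite{bccj}.

\medskip
{\it Proof.} Let $\psi=\varphi\circ E_2$ and $k=k_\psi$, so that $k^*k=d_2$. The states $\psi$ and $\varphi_0$ agree on $\Me_1$. By (\ref{eq:k}), the generalized conditional expectation into $\Me_1$ is $E_\psi(z)=E_1(k^*zk)$, and
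\[
\varphi\circ E_\psi(z)=(d_1,k^*zk)=(k^*d_1k,z).
\]
By Theorem \ref{thm:petz}, (\ref{eq:equal}) is thus equivalent to $d=k^*d_1k$.

Assume (\ref{eq:factor}). The von Neumann algebra generated by all $\sigma_t(d_2)$ is invariant and commutes with $d_1$. It contains $k$ by Lemma \ref{lemma:rn}, so $k^*d_1k=d_1d_2=d$.

Assume (\ref{eq:equal}). The restriction of $E_\psi$ to $\Me_1$ preserves $\varphi$ and the faithful state $\varphi_0$. By the mean ergodic theorem \cite{kuna}, its fixed points form a von Neumann algebra $\Xe$, and its Ces\`aro means converge to a conditional expectation from $\Me_1$ onto $\Xe$. This expectation preserves both states. Hence $\Xe$ is invariant, and $d_1\in\Xe$ by Lemma \ref{lemma:rn}. For $x\in\Xe$,
\[
E_1\big((xk-kx)^*(xk-kx)\big)=E_\psi(x^*x)-E_\psi(x^*)x-x^*E_\psi(x)+x^*x=0 .
\]
Since $E_1$ is faithful, $\Xe$ commutes with $k$, and therefore with $k^*$ and $d_2$. Both conditions in (\ref{eq:factor}) follow. \qed

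\subsection{Markov triplets}

We call $\varphi$ a \emph{Markov triplet} if there is a channel $R:\Ae_{BC}\to\Ae_B^{**}$, commuting with $\Theta$, such that
\begin{equation}\label{eq:markov}
\varphi(aR(y))=\varphi(ay),\qquad a\in\Ae_A,\ y\in\Ae_{BC}.
\end{equation}
Here $\varphi$ is extended normally to $\Ae^{**}$. For finite regions this is the notion used in \cite{jencova}, which asks for a $\varphi$-preserving channel $\Ae\to\Ae_{AB}$ that is an $\Ae_A$-module map and sends $\Ae_{BC}$ into $\Ae_B$. Indeed, under (\ref{eq:jw}) the map $ay\mapsto aR(y)$ is $\id\otimes R$, so it is such a channel. Conversely, such a channel commutes with $\Theta$ on $\Ae_{BC}$, because there $\Theta$ is implemented by any odd unitary in $\Ae_A$.

We now turn $\varphi$ into an even state by the familiar device of an auxiliary Majorana operator. Add a new site $o$ to $A$, relabelling the sites if necessary, and put $\gamma=a_o+a_o^*$. Then $\kappa(z)=z_++i\gamma z_-$ is a trace preserving $*$-homomorphism of $\Ae$ into the even part of the enlarged algebra. Define
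\begin{equation}\label{eq:sharp}
\varphi^\sharp(uz)=\tau(u)\varphi(z_+)-i\tau(\gamma u)\varphi(z_-),\qquad u\in\Ae_{\{o\}},\ z\in\Ae .
\end{equation}
If $X\subseteq ABC$ is finite and $\varphi_X$ has density $\rho_X$, then $\varphi^\sharp$ has density $\kappa(\rho_X)$ on $X\cup\{o\}$. So $\varphi^\sharp$ is an even state, and
\begin{equation}\label{eq:sharp2}
\varphi^\sharp\circ\kappa=\varphi,\qquad\varphi^\sharp|_\Ae=\bar\varphi,\qquad S(\varphi^\sharp_{X\cup\{o\}})=S(\varphi_X)+\log2 .
\end{equation}

\begin{thm}\label{thm:markov} For any state and any regions, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is a Markov triplet.
\item[(ii)] $\varphi^\sharp$ is strongly additive for the regions $A\cup\{o\},B,C$.
\item[(iii)] $\varphi$ is strongly additive and $S(\varphi_{BC},\bar\varphi_{BC})=S(\varphi_B,\bar\varphi_B)$.
\end{enumerate}
\end{thm}

{\it Proof.} We first show that an even state $\varphi$ is a Markov triplet if and only if it is strongly additive. For such a state, (\ref{eq:jw}) identifies $\varphi\circ E_{BC}$ on $\Ae_{A'BC}$ with $\tau\otimes\varphi_{BC}$. If (\ref{eq:markov}) holds, then $\id\otimes R$ preserves both this state and $\varphi$, so (\ref{eq:cmi}) vanishes by monotonicity.

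Conversely, let $\varphi$ be even and strongly additive. Letting $C'$ increase, we see that the right side of (\ref{eq:cmi}) vanishes also with $C$ in place of $C'$. Let $p\in\Ae_B^{**}$ be the support of $\varphi_B$, and let $R_0:p\Ae_{BC}^{**}p\to p\Ae_B^{**}p$ be the generalized conditional expectation of $\varphi_{BC}$. By uniqueness, $p$ is even and $R_0$ commutes with $\Theta$. The generalized conditional expectation of $\tau\otimes\varphi_{BC}$ is $\id\otimes R_0$, and by Theorem \ref{thm:petz} it preserves $\varphi$ for every $A'$. Hence $R(y)=R_0(pyp)+\tau(y)(1-p)$ satisfies (\ref{eq:markov}).

Now let $\varphi$ be arbitrary. By (\ref{eq:sharp}), a channel commuting with $\Theta$ satisfies (\ref{eq:markov}) for $\varphi$ if and only if it does so for $\varphi^\sharp$. This proves that (i) and (ii) are equivalent. For finite $X$ we have $S(\bar\varphi_X)-S(\varphi_X)=S(\varphi_X,\bar\varphi_X)\le\log2$. Using (\ref{eq:sharp2}) and taking the limit over finite subsets of $B$, we obtain
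\[
I_{\varphi^\sharp}(A'\cup\{o\}:C'|B)=I_\varphi(A':C'|B)+\big[S(\varphi_{BC'},\bar\varphi_{BC'})-S(\varphi_B,\bar\varphi_B)\big].
\]
Both summands are nonnegative, so (ii) and (iii) are equivalent. \qed

\section{The structure of strongly additive states and Markov triplets}

\subsection{Arbitrary regions}

Let $e\in\Ne$ be the support of $\omega$, let $\Me=e\Ne e$, and let $\sigma_t$ be the modular group of $\omega$ on $\Me$. For positive $z\in\Ae_{AC}$ we have $\varphi(\cdot\otimes z)\le\|z\|\omega$. So Lemma \ref{lemma:rn} gives a positive unital map $T:\Ae_{AC}\to\Me$ with
\[
\varphi(b\otimes z)=(T(z),b)_\omega,\qquad b\in\Me .
\]
For a pair $G=(G_+,G_-)$ of subsets of $\Me$, define the pair $G^\circ$ by
\[
G^\circ_\nu=\{r\in\Me:\ lr=\epsilon(\mu,\nu)rl\ \mbox{ for all }l\in G_\mu,\ \mu=\pm\}.
\]
A \emph{graded pair} consists of four self-adjoint invariant subspaces $\Le_\pm,\Ri_\pm$ such that $(\Le_+,\Le_-)^\circ=(\Ri_+,\Ri_-)$ and $(\Ri_+,\Ri_-)^\circ=(\Le_+,\Le_-)$. If $G_\pm$ are self-adjoint and invariant, then $G^{\circ\circ}\supseteq G$ and $G^\circ$ form a graded pair.

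The spaces of a graded pair are weakly closed, $1\in\Le_+$ and $\Le_\mu\Le_\nu\subseteq\Le_{\mu\nu}$. The sum $\Le=\Le_++\Le_-$ need not be direct. It is a von Neumann algebra, being the image of the von Neumann algebra $\{(l+l')\oplus(l-l'):l\in\Le_+,\,l'\in\Le_-\}$ under the first coordinate map. The same holds for $\Ri=\Ri_++\Ri_-$. Given $A'$ and $C'$, put
\begin{align*}
\Xe&=\Le_+\otimes(\Ae_{A'})_++\Le_-\otimes(\Ae_{A'})_-,\\
\Ye&=\Ri_+\otimes(\Ae_{C'})_++\Ri_-\otimes(\Ae_{C'})_-,\qquad\Ze=\Le_+\cap\Ri_+ .
\end{align*}
Then $\Xe$ and $\Ye$ are commuting von Neumann subalgebras of $\Me\otimes\Ae_{A'C'}$, and $\Ze$ is central in both. All three are invariant for $\varphi_0=\omega\otimes\tau$. We use the notation of Theorem \ref{thm:square} with $E_1=\id\otimes E_{A'}$ and $E_2=\id\otimes E_{C'}$. All states in (\ref{eq:cmi}) are supported under $e\otimes 1$, so (\ref{eq:equal}) says that $I_\varphi(A':C'|B)=0$.

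For $w$ commuting with $\Ze$, define $\varphi(w|\Ze)\in\Ze$ by $\omega(z\,\varphi(w|\Ze))=\varphi(zw)$, $z\in\Ze$. We say that $\Xe$ and $\Ye$ are \emph{independent given $\Ze$} if
\[
\varphi(xy|\Ze)=\varphi(x|\Ze)\varphi(y|\Ze),\qquad x\in\Xe,\ y\in\Ye .
\]
This expresses $\varphi|_{\Xe\vee\Ye}$ as an integral of product states over $\Ze$.

\begin{lemma}\label{lemma:indep} For a graded pair, the equality $d=F_\Xe(d)F_\Ye(d)$ holds if and only if $\varphi\circ F_{\Xe\vee\Ye}=\varphi$ and $\Xe,\Ye$ are independent given $\Ze$.
\end{lemma}

{\it Proof.} Since $E_2(\Xe)=\Le_+\subseteq\Xe$, the orthogonal projections $E_2$ and $F_\Xe$ commute. Likewise $E_1$ and $F_\Ye$ commute. For $y\in\Ye$ it follows that $F_\Xe(y)\in\Le_+$. This element commutes with $\Xe$, because $y$ does. Thus it commutes with $\Le_\pm$ and lies in $\Ze$. Consequently,
\begin{equation}\label{eq:fz}
F_\Ze(xy)=F_\Ze(xF_\Xe(y))=F_\Ze(x)F_\Ze(y),\qquad x\in\Xe,\ y\in\Ye .
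\end{equation}
By Lemma \ref{lemma:rn}, $h=k_{\varphi\circ F_\Xe}$ lies in $\Xe$ and $k=k_{\varphi\circ F_\Ye}$ lies in $\Ye$. Put $\psi=\varphi_0(h^*k^*\cdot kh)$. By (\ref{eq:k}), $\psi=(F_\Xe(d)F_\Ye(d),\cdot)$, and in particular $\psi\circ F_{\Xe\vee\Ye}=\psi$. Moreover $\varphi(x|\Ze)=F_\Ze(h^*xh)$ and $\varphi(y|\Ze)=F_\Ze(k^*yk)$, so (\ref{eq:fz}) gives
\[
\psi(xy)=\omega\big(\varphi(x|\Ze)\varphi(y|\Ze)\big).
\]
As $\Ze\subseteq\Xe$, independence given $\Ze$ means that $\varphi=\psi$ on $\Xe\vee\Ye$. Hence both conditions in the lemma are equivalent to $\varphi=\psi$. \qed

\begin{thm}\label{thm:general} For any state and any regions, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is strongly additive.
\item[(ii)] For all $a\in(\Ae_A)_\mu$, $c\in(\Ae_C)_\nu$, $\mu,\nu=\pm$, and $t\in\mathbb R$,
\[
T(ca)=T(a)T(c),\qquad\sigma_t(T(a))\,T(c)=\epsilon(\mu,\nu)\,T(c)\,\sigma_t(T(a)).
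\]
\item[(iii)] There is a graded pair such that, for all $A'$ and $C'$, $\varphi\circ F_{\Xe\vee\Ye}=\varphi$ and $\Xe,\Ye$ are independent given $\Ze$.
\end{enumerate}
If these hold, one can take in (iii) any graded pair with $T((\Ae_A)_\pm)\subseteq\Le_\pm$ and $T((\Ae_C)_\pm)\subseteq\Ri_\pm$.
\end{thm}

{\it Proof.} Let $a$ and $c$ run over $\tau$-orthonormal bases of $\Ae_{A'}$ and $\Ae_{C'}$ that consist of homogeneous self-adjoint elements. The products $ca=(ac)^*$ form an orthonormal basis of $\Ae_{A'C'}$, and $(b\otimes z,b'\otimes z')=(b,b')_\omega\tau(zz')$. Therefore
\[
d=\sum_{a,c}T(ca)\otimes ac,\qquad d_1=\sum_aT(a)\otimes a,\qquad d_2=\sum_cT(c)\otimes c .
\]
Comparing coefficients, we see that (\ref{eq:factor}) is condition (ii) for $A'$ and $C'$. Since $T$ is bounded, Theorem \ref{thm:square} shows that (i) and (ii) are equivalent.

Assume (ii), and let $G_\pm=\bigcup_t\sigma_t(T((\Ae_A)_\pm))$. Then $G^{\circ\circ},G^\circ$ is a graded pair with the inclusions stated in the theorem. For any such pair, $d_1\in\Xe$ and so $F_\Xe(d)=F_\Xe(d_1)=d_1$. Similarly $F_\Ye(d)=d_2$. Lemma \ref{lemma:indep} gives (iii).

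Assume (iii), so that $d=F_\Xe(d)F_\Ye(d)$. Since $E_1F_\Ye(d)=F_\Ye(E_1E_2(d))=1$, we get $d_1=F_\Xe(d)$. Similarly $d_2=F_\Ye(d)$. Now (\ref{eq:factor}) holds because $\Xe$ and $\Ye$ are invariant and commute. \qed

\medskip
By Theorem \ref{thm:markov}, the same result applied to $\varphi^\sharp$ describes all Markov triplets.

\subsection{Block decomposition}

Throughout this subsection we are in the Fock case. The regions $A$ and $C$ are arbitrary; if they are infinite, generated algebras and tensor products are to be read for each $A'$, $C'$.

Let $u$ be a symmetry on a Hilbert space $\Ke$. A \emph{splitting} of $(\Ke,u)$ is a pair of subalgebras $\Be,\tilde\Be\subseteq B(\Ke)$ that has, up to unitary equivalence, one of two forms.
\begin{enumerate}
\item[(S0)] $\Ke=\Ke_1\otimes\Ke_2$, $u=u_1\otimes u_2$ with symmetries $u_1,u_2$, and
\[
\Be=B(\Ke_1)\otimes1,\qquad\tilde\Be=1\otimes B(\Ke_2)_++u_1\otimes B(\Ke_2)_- ,
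\]
where $B(\Ke_2)$ is graded by $\Ad u_2$.
\item[(S1)] $\Ke=\Ke_1\otimes\mathbb C^2\otimes\Ke_2$, $u=1\otimes\mathsf Z\otimes1$, and
\[
\Be=B(\Ke_1)\otimes{\rm span}\{1,\mathsf X\}\otimes1,\qquad\tilde\Be=1\otimes{\rm span}\{1,\mathsf Y\}\otimes B(\Ke_2).
\]
\end{enumerate}
These correspond to the two kinds of simple graded algebras \cite{wall}. In (S1), one fermion mode is cut into two Majorana operators.

In both cases $B(\Ke)\otimes\Ae_{AC}$, graded by $\Theta_u$, is the graded tensor product of
\[
\Ce=\Ae_A^u\vee\Be\qquad\mbox{and}\qquad\tilde\Ce=\tilde\Be\vee\Ae_C^u .
\]
If a normal product state $\psi$ is even on $\tilde\Ce$, the slice map $\Lambda(xy)=x\psi(y)$, $x\in\Ce$, $y\in\tilde\Ce$, is a conditional expectation onto $\Ce$. It preserves $\psi$ and commutes with $\Theta_u$. The same is true with the two sides exchanged.

Let $s\in B(\He_B)$ be a symmetry. We say that $\varphi$ is \emph{$s$-split} if
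\begin{equation}\label{eq:split}
\varphi=\sum_jp_j\,\varphi_j(P_j\cdot P_j),\qquad p_j>0,
\end{equation}
where the $P_j\in B(\He_B)$ are mutually orthogonal projections commuting with $s$, and each $\varphi_j$ is a product state for the algebras $\Ce_j,\tilde\Ce_j$ of some splitting $\Be_j,\tilde\Be_j$ of $(P_j\He_B,sP_j)$. Evenness of $\varphi_j$ refers to $\Theta_s$.

\begin{thm}\label{thm:blocks} Let $\varphi$ be any state such that $\varphi_B$ has a density on the Fock space; in particular, any state if $B$ is finite.
\begin{enumerate}
\item[(i)] $\varphi$ is strongly additive if and only if it is $s$-split for some symmetry $s$. One can then arrange that every block has the form {\rm(S0)}, either with $u_1=1$ and $\varphi_j$ even on $\tilde\Ce_j$, or with $u_2=1$ and $\varphi_j$ even on $\Ce_j$.
\item[(ii)] $\varphi$ is a Markov triplet if and only if it is $v$-split with every $\varphi_j$ even on $\tilde\Ce_j$.
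\item[(iii)] $\varphi$ is even and strongly additive if and only if it is $v$-split with every $\varphi_j$ even.
\end{enumerate}
\end{thm}

For faithful states and finite regions, part (iii) is a form of \cite[Theorem 8]{jencova}. We need two lemmas. The first is a graded version of the usual decomposition of two commuting algebras, compare \cite{bravyi}. It uses the fact that the range of a normal conditional expectation on $B(\Ke)$ is a direct sum of type I factors \cite[IV.2.2]{blackadar}. This applies to every invariant subalgebra.

\begin{lemma}\label{lemma:types} Consider a graded pair in $B(\Ke)$ with $\Ze=\mathbb C$. Possibly after exchanging $\Le$ and $\Ri$, there are a factorization $\Ke=\Ke_1\otimes\Ke_2$ and a symmetry $s=1\otimes s_2$, fixed by $\sigma_t$, such that
\[
\Le_+=B(\Ke_1)\otimes1,\qquad\Le_-=s\Le_+,\qquad\Ri_\pm=1\otimes B(\Ke_2)_\pm ,
\]
where $B(\Ke_2)$ is graded by $\Ad s_2$.
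\end{lemma}

{\it Proof.} Note that $\Ri_+=\Le'$. Suppose that $\Le_-\cap\Ri_+=0$. The space $\Le_+\cap\Le_-$ is a weakly closed ideal of $\Le$. Its unit is central in $\Le$, so it lies in $\Le_-\cap\Ri_+$ and vanishes. Hence $\Le=\Le_+\oplus\Le_-$ is a grading, and the centre of $\Le$ is $\Ze+(\Le_-\cap\Ri_+)=\mathbb C$. Thus $\Le$ is a type I factor, and its grading is implemented by a symmetry in $\Le$. This symmetry belongs to $\Le_+\cap\Ri_-$.

After an exchange, we may therefore choose a nonzero self-adjoint $s\in\Le_-\cap\Ri_+$. Products of two elements of this space lie in $\Ze$. So we can normalize $s^2=1$, and $\Le_-\cap\Ri_+=\mathbb Cs$. Then $\sigma_t(s)=\pm s$, and the sign is $+$ by continuity. Clearly $\Le_-=s\Le_+$, and $s$ commutes with $\Le_+$. The centre of $\Le_+$ thus commutes with $\Le$ and is contained in $\Ze$. Hence $\Le_+=B(\Ke_1)\otimes1$ and $s=1\otimes s_2$. Finally, $\Ri_\pm=\{r\in\Le_+':srs=\pm r\}$. \qed

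\begin{lemma}\label{lemma:product} Let a graded pair satisfy Theorem \ref{thm:general}\,(iii), and let $P$ be a minimal projection of $\Ze$. Let $u\in P\Le_-$ be a symmetry on $P\He_B$ fixed by $\sigma_t$, and put
\[
\Be=P\Le_+,\qquad\tilde\Be=P\Ri_++u\Ri_- .
\]
Then $\omega(P)^{-1}\varphi(P\cdot P)$ is a product state for $\Ce=\Ae_A^u\vee\Be$ and $\tilde\Ce=\tilde\Be\vee\Ae_C^u$, and it is even on $\tilde\Ce$.
\end{lemma}

{\it Proof.} The symmetry $u$ normalizes $\Be$, commutes with $\Ri_+$ and anticommutes with $\Ri_-$. So $\tilde\Be$ is a $*$-algebra with even part $P\Ri_+$ and odd part $u\Ri_-$, and it commutes with $\Be$ in the graded sense. Since $P\Le_-=u\Le_+$, we have $\Ce=P\Xe$ and $\tilde\Ce_+=P\Ye$. Independence given $\Ze$ gives the product property for even $y\in\tilde\Ce$.

Let $y\in\tilde\Ce$ be odd, and put $w=F_\Xe(y)\in\Ce$. On the corner given by $P$, the automorphism $\Theta_u$ preserves $\varphi_0$ and $\Ce$, so $w$ is odd. Like $y$, it anticommutes with all odd elements of $\Ce$. Thus $w^*w+ww^*=0$ and $w=0$. Applying this to $y'y$ with $y'\in\Ye$, we get $\varphi_0(xy'y)=0$ for all $x\in\Xe$. This means that $F_{\Xe\vee\Ye}(y)=0$, so $\varphi(xy)=0$ for $x\in\Ce$. \qed

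\medskip
{\it Proof of Theorem \ref{thm:blocks}.} We begin with necessity. Let $\varphi$ be strongly additive and take a graded pair as in Theorem \ref{thm:general}\,(iii). The algebra $\Ze$ is abelian and invariant. So it is fixed pointwise by $\sigma_t$, and its minimal projections $P_j$ add up to $e$. They are central in $\Xe\vee\Ye$, which gives $\varphi=\sum_j\varphi(P_j\cdot P_j)$.

The spaces $P_j\Le_\pm$, $P_j\Ri_\pm$ form a graded pair in $B(P_j\He_B)$ to which Lemma \ref{lemma:types} applies. Let $s_j$ be the resulting symmetry. Use Lemma \ref{lemma:product} with $u=s_j$, exchanging the two sides if they were exchanged in Lemma \ref{lemma:types}. This gives the decomposition in (i), with $s=\sum_js_j+(1-e)$.

Suppose in addition that $\varphi$ is even. Then $v$ commutes with $e$, the element $ve$ is fixed by $\sigma_t$, and $vT(z)v=T(\Theta(z))$. We may therefore add $ve$ to the set $G_-$ in the proof of Theorem \ref{thm:general}, and obtain a pair with $ve\in\Le_-$. Each $P_j\in\Ri_+$ now commutes with $v$, and we apply Lemma \ref{lemma:product} with $u=vP_j$. It remains to check that $\Be,\tilde\Be$ is a splitting.

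If no exchange occurs in Lemma \ref{lemma:types}, then $u=u_1\otimes s_2$ and we get (S0). Otherwise $P_j\He_B=\Ke_0\otimes\Ke_2$ and $s_j=s_0\otimes1$, with
\[
P_j\Le_\pm=B(\Ke_0)_\pm\otimes1,\qquad P_j\Ri_+=1\otimes B(\Ke_2),\qquad P_j\Ri_-=s_j\Ri_+ .
\]
Here $u$ and $s_j$ are anticommuting symmetries acting on $\Ke_0$. So $\Ke_0=\Ke_1\otimes\mathbb C^2$, where they act as $\mathsf Z$ and $\mathsf X$ on $\mathbb C^2$, and we get (S1). The states $\varphi_j$ are even because $\varphi$ and $P_j$ are. This proves necessity in (iii).

Let $\varphi$ be a Markov triplet. By Theorem \ref{thm:markov} and the even case, $\varphi^\sharp$ is $v$-split with even components $\varphi_j^\sharp$. Extend $\kappa$ to $\Ne\otimes\Ae_{AC}$ by $\kappa(w)=w_++i\gamma^vw_-$. Then $\kappa(P_j)=P_j$ and $\varphi=\varphi^\sharp\circ\kappa$, so (\ref{eq:split}) holds with $\varphi_j=\varphi_j^\sharp\circ\kappa$. For $x\in\Ce_j$ and $y\in\tilde\Ce_j$,
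\[
\varphi_j(xy)=\varphi_j^\sharp\big(\kappa(x)y_++i\kappa(x)\gamma^vy_-\big)=\varphi_j(x)\,\varphi_j^\sharp(y_+),
\]
since $\kappa(x)$ and $\kappa(x)\gamma^v$ belong to the left algebra of $\varphi_j^\sharp$. This proves necessity in (ii).

For sufficiency, let $\varphi$ be $s$-split. Both terms of (\ref{eq:cmi}) are additive over the blocks, so it is enough to treat one $\varphi_j$. One of its factors is even, and by the symmetry of $I$ we may assume that it is the right one. The slice map $\Lambda_j$ has range in $B(P_j\He_B)\otimes\Ae_{A'}$. It commutes with $E_2$, because $E_2(a^sby)=\tau(a)by$ for $a\in\Ae_{A'}$, $b\in\Be_j$, $y\in\tilde\Ce_j$. So it preserves $\varphi_j$ and $\varphi_j\circ E_2$, and (\ref{eq:cmi}) vanishes by monotonicity. This completes (i) and (iii).

In the situation of (ii), regard $B(\He_B)$ as a $\Theta$-invariant direct summand of $\Ae_B^{**}$. For $y\in\Ae_{BC}$ we have $\Lambda_j(P_jyP_j)\in\Be_j$. The channel
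\[
R(y)=\sum_j\Lambda_j(P_jyP_j)+\tau(y)\Big(1-\sum_jP_j\Big)
\]
commutes with $\Theta$. It satisfies (\ref{eq:markov}), because each $a\in\Ae_A$ commutes with $P_j$ and $aP_j\in\Ce_j$. \qed

\begin{coro} Let the regions be finite and let $\rho$ be the density of any state $\varphi$. Then $\varphi$ is strongly additive if and only if $\rho=xy$ for some positive $x\in\Ae_{AB}$, $y\in\Ae_{BC}$. It is a Markov triplet if and only if this holds with $y$ even.
\end{coro}

{\it Proof.} The normalized trace of each block in (\ref{eq:split}) is the product of its restrictions to $\Ce_j\subseteq\Ae_{AB}$ and $\tilde\Ce_j\subseteq\Ae_{BC}$. Let $x_j,y_j$ be the densities of the factors of $\varphi_j$ with respect to these restrictions. One of them is even, so $\varphi_j$ has density $x_jy_j$. Take $x=\sum_jp_j\tau(P_j)^{-1}x_j$ and $y=\sum_jy_j$.

Conversely, if $\rho=xy$, then $x$ and $y$ commute. Theorems 5 and 6 of \cite{jencova} apply to the normalization of $(x+\varepsilon)(y+\varepsilon)$. Both properties pass to the limit $\varepsilon\to0$, by continuity of the entropy and Theorem \ref{thm:markov}\,(ii). \qed

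\medskip
{\it Example.} The change of parity in Theorem \ref{thm:blocks}\,(i) is already needed for faithful states on three sites. Let $\Ne=M_2(\mathbb C)$, $v=\mathsf Z$, $p=(\mathsf Z+\mathsf X)/\sqrt2$ and $q=(\mathsf Z-\mathsf X)/\sqrt2$. For odd symmetries $a\in\Ae_A$, $c\in\Ae_C$, put
\[
\rho=(1+\tfrac12\,p\otimes a)(1+\tfrac12\,q\otimes c).
\]
The factors commute since $pq=-qp$, so $\varphi$ is strongly additive. We have $\varphi_B=\tau$, while neither $\varphi_{AB}$ nor $\varphi_{BC}$ is even. By Theorem \ref{thm:markov}\,(iii), $\varphi$ is not a Markov triplet in either direction. Only scalars in $\Ne$ commute with $\rho$, so (\ref{eq:split}) can have only one block. If $\varphi$ were $v$-split, the slice map of an even factor would make it a Markov triplet in one direction. Hence it is not $v$-split.

\subsection{An infinite middle region need not split}

In Theorem \ref{thm:blocks}, the algebras $\Be_j$ and $\tilde\Be_j$ generate the whole block. It is natural to ask whether this remains true for every $\varphi_B$, if the sum over $j$ is replaced by an integral over an abelian algebra $\Ze$. The answer is negative.

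\begin{thm}\label{thm:nosplit} Let $|A|=|C|=2$ and let $B$ be infinite. There is an even Markov triplet $\varphi$, with $\varphi_B=\tau$ and $\frac19\tau\le\varphi\le3\tau$, that has the following property. Let $s\in\Ne$ be a symmetry, let $\Be,\tilde\Be\subseteq\Ne$ be von Neumann algebras that are preserved by $\Ad s$ and graded commute, and let $\Ze\subseteq\Be_+\cap\tilde\Be_+$ be a von Neumann algebra. Then the following cannot all hold:
\begin{enumerate}
\item[(a)] $\Ze$ lies in the centralizer of $\varphi$;
\item[(b)] $\Ae_A^s\vee\Be$ and $\tilde\Be\vee\Ae_C^s$ are independent given $\Ze$;
\item[(c)] $\Be\vee\tilde\Be\supseteq\Ze'\cap\Ae_B''$.
\end{enumerate}
\end{thm}

{\it Proof.} For $\varphi_B=\tau$ we are in case (b) of Section \ref{sec:middle}, and $\omega$ is a faithful trace. Divide $B$ into pairs of sites. The algebra of each pair is $M_2\otimes M_2$ with parity operator $1\otimes\mathsf Z$. The first tensor factors are even. So they generate a hyperfinite II$_1$ factor $\Pe\subseteq\Ae_B''$ that commutes with $v$ and with all second factors. Hence $\Ne=\Pe\bar\otimes\Pe^c$, where $\Pe^c=\Pe'\cap\Ne$.

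By uniqueness of the hyperfinite II$_1$ factor, we may write
\[
\Pe=(\Qe_1\bar\otimes\Qe_2)\rtimes\mathbb Z_5 ,
\]
where $\Qe_1,\Qe_2$ are hyperfinite II$_1$ factors and the action is the product of two outer actions. Let $U$ be the implementing unitary. Expanding in powers of $U$ and using outerness, we find $\Qe_1'\cap\Pe=\Qe_2$ and $\Qe_2'\cap\Pe=\Qe_1$.

By \cite{suzuki}, there are self-adjoint generators $l_1,l_2$ of $\Qe_1$ and $r_3,r_4$ of $\Qe_2$, which we take of norm at most $\frac13$. With $A=\{1,2\}$, $C=\{3,4\}$ and $v_i=v_{\{i\}}$, put
\[
x=1+l_1\otimes v_1+l_2\otimes v_2,\qquad y=1+r_3\otimes v_3+r_4\otimes v_4,
\]
and $\varphi=(\omega\otimes\tau)(xy\,\cdot)$. As $xy$ lies in the weak closure of $\Ae_+$, this is the extension of an even state on $\Ae$, with the stated marginal and bounds. Here $d=xy$, $d_1=x$, $d_2=y$ and $\sigma_t=\id$. By Theorems \ref{thm:square} and \ref{thm:markov}, $\varphi$ is a Markov triplet.

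Suppose that (a)--(c) hold, and put $\We=\Be\vee\tilde\Be$. By (a), $\Ze$ commutes with $xy$, hence with $\Qe_1$ and $\Qe_2$. So $\Ze\subseteq\Pe^c$, and (c) gives $\Pe\subseteq\We$. For $b\in\Be$ and $b'\in\tilde\Be$, (b) gives $F_\Be(b')=F_\Ze(b')$ and
\[
\omega(l_ibb')=\varphi((b\otimes v_i)b')=\varphi((b\otimes v_i)F_\Ze(b'))=\omega(l_iF_\Be(bb'))=\omega(F_\Be(l_i)bb').
\]
Since $l_i\in\We$, this shows that $l_i\in\Be$. Thus $\Qe_1\subseteq\Be$, and similarly $\Qe_2\subseteq\tilde\Be$. It follows that $\Be_+$ commutes with $\Qe_2$ and $\tilde\Be_+$ with $\Qe_1$, so
\[
\We_0:=\Be_+\vee\tilde\Be_+\subseteq\Qe_1\bar\otimes\Qe_2\bar\otimes\Pe^c .
\]
The projection $p=\frac15\sum_{k=0}^4U^k\in\We$ therefore satisfies $F_{\We_0}(p)=\frac15$.

On the other hand, $\omega(bb')=\omega(F_\Ze(b)F_\Ze(b'))$ vanishes if $b$ or $b'$ is odd. The spans of the four sets $\Be_\mu\tilde\Be_\nu$ are thus mutually orthogonal, and they define a trace preserving action of $\mathbb Z_2\times\mathbb Z_2$ on $\We$. Its average is $F_{\We_0}$. Hence $F_{\We_0}(p)\ge\frac14p$, a contradiction. \qed

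\section{Correlations between the outer regions}

\begin{coro}\label{coro:sep} If $\varphi$ is strongly additive, then $\bar\varphi_{AC}$ is a barycentre of even product states. In particular, $\varphi(ac)=0$ for odd $a\in\Ae_A$, $c\in\Ae_C$. If $\varphi$ is a Markov triplet, then $\varphi_{AC}$ itself is a barycentre of product states.
\end{coro}

{\it Proof.} Take a graded pair as in the last sentence of Theorem \ref{thm:general}, and let $\De=\Le\cap\Ri$. Being an $\Le$-bimodule map, $F_\Le$ sends $\Ri_\pm$ onto $\De_\pm=\Le\cap\Ri_\pm$. Hence $\De=\De_++\De_-$ and $F_\De(lr)=F_\De(l)F_\De(r)$ for $l\in\Le$, $r\in\Ri$. The space $\De_+$ is central in $\De$. For self-adjoint $p,q\in\De_-$, the elements $pq$ and $qp$ are therefore central, so $p[p,q]=q[p,q]=0$. Then $[p,q]^2=0$ and $[p,q]=0$. Thus $\De$ is abelian.

By Theorem \ref{thm:general}\,(ii), $\chi\circ F_\De\circ T$ is a product state for every character $\chi$ of $\De$. One of its factors is even, so its average with its image under $\Theta$ is an even product state. Integrating over $\chi$ with respect to $\omega|_\De$ gives $z\mapsto\omega(T(z_+))=\bar\varphi(z)$. For a Markov triplet, apply this to $\varphi^\sharp$ and compose with $\kappa$, as in the proof of Theorem \ref{thm:blocks}. \qed

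\medskip
{\it Remark.} This conflicts with \cite[Proposition 3]{moriya}, which asserts that an even Markov triplet can have a nonseparable marginal on $AC$. The state constructed there is $\sum_i\lambda_i\,\omega_{AC,i}\circ\omega_{B,i}$, where $\circ$ denotes the product extension. The $\omega_{B,i}$ are even and mutually orthogonal, and the $\omega_{AC,i}$ are product states for $\Ae_A$ and its commutant in $\Ae_{AC}$. The argument requires the sum to be even. But then every $\omega_{AC,i}$ is even, hence a product state for $\Ae_A$ and $\Ae_C$, and the marginal is separable.

\medskip
The vanishing of odd correlations has a quantitative form that does not depend on the sizes of the regions.

\begin{thm}\label{thm:remainder} Let $a\in\Ae_A$, $c\in\Ae_C$ be odd self-adjoint contractions and let $m=|\varphi(ac)|>0$. For any state and any regions,
\[
I_\varphi(A:C|B)\ge\frac{m^2}{128\log_2(8/m)} .
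\]
Conversely, let $0<m\le\frac1{12}$ and let $n$ be the largest odd integer with $3^n\le1/(4m)$. There are an even state with $|A|=|C|=1$ and odd symmetries $a,c$ such that $|\varphi(ac)|=m$ and $I_\varphi(A:C|B)\le64m^2/n$.
\end{thm}

So the order $m^2/\log(1/m)$ is optimal; we have not optimized the constants. The proof uses the resolvent representation of the relative entropy and of its loss under restriction, in the manner of \cite{lesniewski,carlen}.

\medskip
{\it Proof.} By approximation we may assume that the regions are finite and that the density $\rho$ is invertible. An odd self-adjoint contraction in $\Ae_A$ is a convex combination of odd symmetries, and the bound increases with $m$. So we may also assume $a^2=1$. Write $I=I_\varphi(A:C|B)$, $E=E_{AB}$ and $Y=iac$.

The automorphism $\beta(z)=a\Theta(z)a$ has order two, fixes $\Ae_{BC}$ pointwise and commutes with $E$. The graded commutation relations give
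\begin{equation}\label{eq:beta}
\beta(Yw)=-wY,\qquad w\in\Ae_{AB}.
\end{equation}
Put $\delta=\frac12(\rho-\beta(\rho))$ and $\rho_t=\frac12(\rho+\beta(\rho))+t\delta$. The function $g(t)=S(\rho_t,E\rho_t)$ is even and convex on $[-1,1]$. All $\rho_t$ have the same marginal on $BC$, so (SSA) for $\rho_0$ gives $g(1)-g(0)\le I$. With $p=\rho_{1/2}$ and $q=\rho_{-1/2}=\beta(p)$, we obtain
\begin{equation}\label{eq:loss}
S(p,q)-S(Ep,Eq)=g(\tfrac12)-g(-\tfrac12)-g'(-\tfrac12)=g'(\tfrac12)\le2I .
\end{equation}

On $L^2(\Ae,\tau)$, let $Dw=\frac12(pw+wq)$, $Kw=\frac12(pw-wq)$ and $D_z=D+zK$, $|z|<1$. Then $\delta=p-q=2K1$. Functional calculus for the commuting left and right multiplications yields
\[
S(p,q)=\frac14\int_{-1}^1(1-z)\<\delta,D_z^{-1}\delta\>\,dz .
\]
The same formula holds for $Ep,Eq$, with $D_z$ compressed to $\Ae_{AB}$. Let $w_z\in\Ae_{AB}$ solve $ED_zw_z=E\delta$, and put $\eta_z=\delta-D_zw_z$. The difference of the two quadratic forms is
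\[
\<\delta,D_z^{-1}\delta\>-\<E\delta,w_z\>=\<\eta_z,D_z^{-1}\eta_z\> .
\]
Put $f(z)=\<Y,\eta_z\>$. Since $\<Y,D_zY\>\le1$, the Schwarz inequality and (\ref{eq:loss}) give
\begin{equation}\label{eq:l2}
\int_{-1/2}^{1/2}|f(z)|^2dz\le16I .
\end{equation}

By (\ref{eq:beta}), $\tau(Y\delta)=\varphi(Y)$, and $\tau(Ywq)=-\tau(Ypw)$ for $w\in\Ae_{AB}$. Therefore $\<Y,Dw_z\>=0$ and
\[
f(z)=\varphi(Y)-z\<Y,Kw_z\>,\qquad|f(0)|=m .
\]
Let $\|w\|_D^2=\<w,Dw\>$. As $-D\le K\le D$, we have $|\<w',Kw\>|\le\|w'\|_D\|w\|_D$. Hence $M=(EDE)^{-1}EKE$ is a contraction of $\Ae_{AB}$ in this norm, and $w_z=\sum_{k\ge0}(-zM)^kw_0$. Also $\|w_0\|_D^2=2\<w_0,K1\>\le2\|w_0\|_D$. Thus all Taylor coefficients of $f$ have modulus at most $2$.

Let $N$ be even. On $[-\frac12,\frac12]$, the function $f$ differs from its Taylor polynomial $f_N$ of degree less than $N$ by at most $2^{2-N}$. The orthonormal Legendre polynomials of this interval vanish at $0$ in odd degrees, and in degree $2k$ their square at $0$ is $(4k+1)\binom{2k}{k}^2 16^{-k}\le2$. So $|f_N(0)|\le\sqrt N\|f_N\|_{L^2}$, and (\ref{eq:l2}) gives
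\[
m\le\sqrt N\,(4\sqrt I+2^{2-N}).
\]
Take $N=2\lceil\log_2(4/m)\rceil$. Then $4\le N\le2\log_2(8/m)$ and $\sqrt N\,2^{2-N}\le2^{1-N/2}\le m/2$. Hence $I\ge m^2/(64N)$, as claimed.

For the converse, consider the polynomial
\[
P(\zeta)=\sum_{k\ge0}p_k\zeta^k=m\,\frac{\sin(n\arcsin\zeta)}{n\zeta}.
\]
The numerator is a Chebyshev polynomial up to sign, and the three-term recursion gives $\sum_k|p_k|\le3^nm\le\frac14$. Moreover $p_0=m$, and $|P(\zeta)|\le m\min\{1,1/(n|\zeta|)\}$ on $[-1,1]$. Thus $\int_{-1}^1P^2\le4m^2/n$.

Let $A=\{0\}$, $B=\{1,2,\dots\}$ and $C=\{-1\}$. Let $H$ be the real symmetric matrix whose entries above the diagonal are $H_{k,k+1}=\frac18$ and $H_{-1,k}=p_k$ for $k\ge0$, the remaining ones and the diagonal being zero. Then $\|H\|\le\frac12$. Let $\varphi$ be the gauge invariant quasi-free state with $\varphi(a_j^*a_k)=\frac12(1-H)_{jk}$. For $a=a_0+a_0^*$ and $c=i(a_{-1}^*-a_{-1})$ we get $\varphi(ac)=im$.

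The entropy of a finite region $X$ is the sum of the binary entropies of the eigenvalues of $\frac12(1-H_X)$, where $H_X$ is the compression of $H$. Comparing power series, we find
\[
S(\varphi_X)=|X|\log2+\int_0^1\log\det(1-t^2H_X^2)\,\frac{dt}{2t^2}.
\]
For finite $B'\subset B$, let $\Sigma(t)$ be the $2\times2$ Schur complement of the $B'$ block in $1-tH_{AB'C}$. Since $\Sigma\ge\frac12$,
\[
I_\varphi(A:C|B')=\int_{-1}^1\log\Big(1+\frac{\Sigma_{AC}^2}{\det\Sigma}\Big)\frac{dt}{2t^2}\le2\int_{-1}^1\Big(\frac{\Sigma_{AC}}t\Big)^2dt .
\]
Write $t=8\zeta/(1+\zeta^2)$ with $|\zeta|<1$. Direct substitution shows that $\frac t8\big((1-tH_B)^{-1}\big)_{1k}=\zeta^k$. Therefore $\Sigma_{AC}/t$ converges boundedly to $-P(\zeta)$ as $B'$ increases to $B$. As $dt/d\zeta\le8$, we conclude that $I_\varphi(A:C|B)\le16\int_{-1}^1P^2\le64m^2/n$. \qed

\end{document}
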